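\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\newtheorem{np}[defin]{}
\newenvironment{npar}[1]{\begin{np}\textbf{#1.}}{\end{np}}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
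\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Non-formality of Picard modular varieties]{Non-formality of Picard modular varieties and of cusped quaternionic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that non-compact arithmetic ball quotients of complex dimension at least two are not formal, in the sense of rational homotopy theory, once the level is deep enough. The same holds for non-compact quaternionic hyperbolic manifolds of finite volume. This answers negatively the finite volume version of the formality problem for quaternionic K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\begin{np}
In \cite{DGMS}, Deligne, Griffiths, Morgan and Sullivan proved that compact K\"ahler manifolds are \textit{formal}: their algebra of differential forms is quasi-isomorphic to their cohomology ring. This applies in particular to compact Shimura varieties. Quaternionic K\"ahler manifolds of positive scalar curvature are formal as well, by a theorem of Amann and Kapovitch \cite{AK}. In negative scalar curvature the corresponding problem is recorded as open by Taimanov \cite{Tai}.

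Many of the natural examples in both geometries have finite volume without being compact, and one may ask whether they are still formal. For a smooth algebraic variety, the theory of Morgan \cite{Mor} constrains the homotopy type by means of weights. It yields formality under purity assumptions, see Dupont \cite{Dup}, Cirici and Horel \cite{CH}, and the survey \cite{Suc}. These criteria do not decide the case of a ball quotient with cusps, whose cohomology has in general both a pure part and a part of higher weight coming from the boundary. We have not found the question answered in the literature. We answer it here, at deep level, for complex and quaternionic hyperbolic spaces.
\end{np}

\begin{np}
Let $n\geq 2$ and let $Y$ be the hyperbolic space of dimension $n$ over $\C$ or over the quaternions $\HH$. Its connected isometry group is $\PU(n,1)$ or $\PSp(n,1)$. In the complex case $Y$ is the unit ball, and its non-compact arithmetic quotients are the \textit{Picard modular varieties}. In the quaternionic case every lattice is arithmetic \cite{Cor,GS}.
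\end{np}

\begin{thm}\label{thm intro}
Let $n\geq 2$. Let $\Lambda$ be a non-uniform arithmetic lattice in $\PU(n,1)$, or any non-uniform lattice in $\PSp(n,1)$. Then $\Lambda$ has a torsion-free subgroup $\Lambda_0$ of finite index such that $\Lambda'\backslash Y$ is not formal for any subgroup $\Lambda'\subset\Lambda_0$ of finite index.
\end{thm}

\begin{cor}\label{cor intro}
For every $n\geq 2$ there are complete Riemannian manifolds of dimension $4n$, of finite volume and with holonomy $\Sp(n)\cdot\Sp(1)$, which are not formal.
\end{cor}

\begin{np}
The obstruction can be made explicit. Put $q=1$ in the complex case and $q=2$ in the quaternionic case, so that $Y$ has real dimension $m=2qn$. Let $\omega$ be the K\"ahler form or the fundamental $4$-form of $Y$. If $\alpha$ and $\beta$ are classes of degree $q$ killed by $\omega^{n-1}$, then the Massey product $\langle\alpha,\omega^{n-1},\beta\rangle$ is defined and has degree $m-1$. Theorem \ref{thm intro} is a consequence of the next statement (Theorem \ref{thm final} below), according to which these products cannot all be made to vanish at once.
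\end{np}

\begin{thm}\label{thm massey}
One can choose $\Lambda_0$, and closed $q$-forms $\alpha_1,\dots,\alpha_k$ on $\Lambda_0\backslash Y$, such that on every finite cover of $\Lambda_0\backslash Y$:
\begin{enumerate}
\item each form $\omega^{n-1}\wedge\alpha_i$ is exact;
\item for any choice of primitives $s_i$ of these forms, at least one of the closed forms $s_i\wedge\alpha_j-(-1)^q s_j\wedge\alpha_i$ is not exact.
\end{enumerate}
\end{thm}

\begin{rem}
The cross-sections of the cusps are nilmanifolds and are never formal. This alone says nothing about the interior: every closed oriented $3$-manifold bounds a simply connected $4$-manifold, which is formal. Our argument is global, but it does need cusps. In particular it leaves open the formality problem for \textit{closed} quaternionic K\"ahler manifolds of negative scalar curvature. It does not cover non-arithmetic lattices in $\PU(n,1)$ or the octonionic hyperbolic plane.
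\end{rem}

\begin{np}
The proof rests on a bound for the weights of the boundary cohomology in degree $q$ (Lemma \ref{weights}). Formality would force the pairing $\int\omega^{n-1}\wedge\alpha\wedge\beta$, on a certain space of harmonic forms, to be a sum of bilinear forms in the boundary classes, one for each cusp. The bound on the weights lets us contradict this by means of a Hecke operator.

The forms we start from are derivatives of theta functions, as in the work of Shimura \cite{Shi} and Anderson \cite{And}. We redo their construction because we need its boundary values. For Picard modular surfaces, the Eisenstein classes of degree one were studied by Harder \cite{Har}, and the cuspidal ones recently by Hill \cite{Hil}. Proposition \ref{E}(3) is an elementary instance of the vanishing of residual classes in their highest degree, for which see Rohlfs and Speh \cite{RS}. Proposition \ref{tensor} is close in spirit to a result of Stover and Toledo \cite{ST}: on a compact ball quotient of simple type, the K\"ahler class becomes a sum of products of classes of degree one in a finite cover.
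\end{np}

\begin{npar}{Organization of the paper}
Section 2 fixes the groups and the invariant forms. Section 3 describes the cusps and the weights of their cohomology. In Section 4 we construct a closed $q$-form with a prescribed type of boundary class. Section 5 deals with harmonic forms and Hecke operators. The theorems are proved in Section 6.
\end{npar}

\begin{npar}{Notations and conventions}
Forms and cohomology have real coefficients, except in Section 4. A manifold is called formal if its de Rham algebra is joined to its cohomology by a chain of quasi-isomorphisms of commutative differential graded algebras. Formality over $\Q$ implies this property, so our results also hold over $\Q$. For $a,b\in\C^r$ we write $a\cdot b=\sum a_ib_i$, with no complex conjugation.
\end{npar}

\section{Hyperbolic datum}

This section introduces the arithmetic quotients we work with. We then single out a bundle $T$ of $q$-forms, on which multiplication by $\omega^{n-1}$ is essentially the Hodge star (Lemma \ref{star}).

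\begin{npar}{Notation}\label{datum}
If $q=1$, let $D$ be an imaginary quadratic field and $\F=\C$. If $q=2$, let $D$ be a definite quaternion algebra over $\Q$ and $\F=\HH$. We identify $D\otimes\R$ with $\F$. Let $V$ be a right $D$-vector space of dimension $n+1\geq3$, with a hermitian form $h$ of signature $(n,1)$, linear in the first variable. Put $V_\R=V\otimes_\Q\R$.

Let $G$ be the special unitary group of $(V,h)$, viewed as a group over $\Q$. Then $G(\R)$ is the connected group $\SU(n,1)$ or $\Sp(n,1)$. The space $Y$ is the set of negative $\F$-lines in $V_\R$.
\end{npar}

\begin{defin}
A \textit{level} is a neat arithmetic subgroup $\Gamma\subset G(\Q)$, not necessarily a congruence subgroup. We write $X_\Gamma=\Gamma\backslash Y$. This is a complete oriented manifold of finite volume and of dimension $m=2qn$. A smooth form on $Y$ is \textit{arithmetic} if it is invariant under some level.
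\end{defin}

\begin{rem}\label{classification}
By the classification of the $\Q$-forms of the classical groups \cite[Chapter 18]{WM}, a lattice as in Theorem \ref{thm intro} is, after conjugation, commensurable with the image of a level, for a suitable $(D,V,h)$. Levels map injectively to the adjoint group, and their subgroups of finite index are levels.
\end{rem}

\begin{npar}{Notation}
If $q=1$, let $\omega$ be the K\"ahler form and let $T$ be the bundle of all $1$-forms. If $q=2$, let $\omega=\omega_I^2+\omega_J^2+\omega_K^2$, where $\omega_I,\omega_J,\omega_K$ are the local $2$-forms of the quaternionic structure. In this case let $T$ be the bundle of $2$-forms fixed by the factor $\Sp(1)$ of the holonomy group. Both $\omega$ and $T$ are $G(\R)$-invariant and parallel. We put
\[\tau=\omega^{n-1}.\]
This is a closed form of even degree $m-2q\geq2$.
\end{npar}

\begin{lem}\label{star}
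For $\alpha\in T$ one has $\tau\wedge\alpha=*\,C\alpha$. Here $C$ is a non-zero constant multiple of the complex structure if $q=1$, and of the identity if $q=2$.
\end{lem}

\begin{proof}
For $q=1$ this is the usual formula for the Hodge star of a $1$-form on a K\"ahler manifold. For $q=2$, a fibre of $T$ is the adjoint representation of $\Sp(n)$, which is irreducible. So it is enough to check the formula for one non-zero $\alpha$.

Write the tangent space as $\HH\oplus\HH^{n-1}$ and let $\alpha$ be an anti-self-dual form on the first summand. It belongs to $T$, and its products with the restrictions of $\omega_I,\omega_J,\omega_K$ to that summand vanish. Hence $\tau\wedge\alpha=\omega_0^{n-1}\wedge\alpha$, where $\omega_0$ is the fundamental form of $\HH^{n-1}$. By \cite{Kra}, $\omega_0^{n-1}$ is a non-zero multiple of the volume form of $\HH^{n-1}$, and the formula follows.
\end{proof}

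\section{Cusps and boundary cohomology}

We first give coordinates near a cusp (\ref{coordinates}--\ref{ends}). From them we read off the weights of the boundary cohomology and a bounded primitive of $\tau$ (\ref{boundary}--\ref{primitive}). Finally we isolate the boundary classes which are seen by the bundle $T$ (\ref{U}--\ref{negligible}).

\begin{npar}{Coordinates}\label{coordinates}
A \textit{cusp} is an isotropic $D$-line $c\subset V$. Cusps exist, since $h(x,x)$ is an indefinite rational quadratic form in at least six variables. Choose a $D$-basis $e_0,\dots,e_n$ of $V$ as follows: $e_0$ spans $c$, the vector $e_n$ is isotropic, $h(e_0,e_n)=1$, and $e_1,\dots,e_{n-1}$ is an orthogonal basis of the orthogonal complement of $e_0,e_n$. After rescaling these vectors by positive real numbers we have
\[h(x,y)=\bar y_nx_0+\sum_{i=1}^{n-1}\bar y_ix_i+\bar y_0x_n.\]
A point of $Y$ is spanned by a unique vector $(\bw,\bz,1)\in\F\times\F^{n-1}\times\F$. Define a function $t$ and an imaginary $1$-form $\sigma$ by
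\[e^{2t}=-2\re\bw-|\bz|^2,\qquad\sigma=\im\Big(d\bw+\sum_i\bar\bz_i\,d\bz_i\Big).\]
The metric of $Y$ is
\begin{equation}\label{metric}
dt^2+e^{-2t}|d\bz|^2+e^{-4t}|\sigma|^2.
\end{equation}

The unipotent radical $N_c$ of the stabilizer of $c$ in $G(\R)$ acts simply transitively on each horosphere $\{t=\text{constant}\}$. It acts on $\bz$ by translations and preserves $\sigma$. The maps $\bw\mapsto\bw-s$, for $s>0$, commute with $N_c$ and move points along the geodesics orthogonal to the horospheres. We use them to identify the horospheres with each other, and so to write $Y=\R\times N_c$.

For $s>0$, the element $a_c(s)=\mathrm{diag}(s,1,\dots,1,s^{-1})$ sends $(\bw,\bz)$ to $(s^2\bw,s\bz)$, and thus adds $\log s$ to $t$. It lies in $G(\Q)$ when $s$ is rational.
\end{npar}

\begin{npar}{The ends}\label{ends}
Let $\Gamma$ be a level. We recall some facts from reduction theory \cite{Bor}. The group $\Gamma$ has finitely many orbits on the set of cusps. Since $\Gamma$ is neat, the stabilizer $\Gamma_c$ of $c$ is a cocompact lattice in $N_c$. There is a $\Gamma$-invariant family of pairwise disjoint horoballs $B_c=\{t\geq t_c\}$, and the complement in $X_\Gamma$ of the \textit{ends} $\Gamma_c\backslash B_c$ is relatively compact.

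We write $S_c(t)$ for the quotient by $\Gamma_c$ of the horosphere of height $t$. By \eqref{metric}, its volume is proportional to $e^{-\rho t}$, where
\[\rho=2n\quad\text{if }q=1,\qquad\rho=4n+2\quad\text{if }q=2.\]
\end{npar}

\begin{defin}\label{boundary}
Let $H_c$ be the cohomology in degree $q$ of the complex of $N_c$-invariant forms on $Y$. Restriction to a horosphere identifies it with $H^q(\operatorname{Lie}N_c)$. By the theorem of Nomizu \cite{Nom} it is also $H^q(\Gamma_c\backslash Y)$, for any level $\Gamma$. A closed arithmetic $q$-form $\alpha$ therefore has a \textit{boundary class} $r_c(\alpha)\in H_c$.

For $y\in Y$, give the invariant forms on the horosphere through $y$ their pointwise norm. Let $|\cdot|_y$ be the resulting quotient norm on $H_c$, and use the same symbol for the induced euclidean norm on $H_c\otimes H_c$. All these objects are compatible with the action of $G(\Q)$.
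\end{defin}

\begin{lem}\label{weights}
Put $k_0=1$ if $q=1$ and $k_0=4$ if $q=2$. Then $2k_0<\rho$. The space $H_c$ is a direct sum of subspaces of weights $j$, with $1\leq j\leq k_0$, which are orthogonal for all the norms $|\cdot|_y$. For $v$ of weight $j$, the function $|v|_y$ is a constant multiple of $e^{jt(y)}$.
\end{lem}

\begin{proof}
The invariant forms on a horosphere are the exterior algebra on the real components of $d\bz$ and $\sigma$. Give these generators the weights $1$ and $2$. Since $d\sigma=\im\sum d\bar\bz_i\wedge d\bz_i$, the differential respects the weights. The assertions on norms then follow from \eqref{metric}.

A $2$-form has weight at most $4$. If $q=1$, then $d\sigma\neq0$ because $n\geq2$, so a closed invariant $1$-form has weight $1$. Finally, $2<2n$ and $8<4n+2$.
\end{proof}

\begin{lem}\label{primitive}
For each cusp $c$ there is a bounded $N_c$-invariant form $\psi_c$ on $Y$ with $d\psi_c=\tau$.
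\end{lem}

\begin{proof}
The group generated by $N_c$ and the $a_c(s)$ is transitive on $Y$. It preserves $\tau$ and the orthonormal coframe $dt,\ e^{-t}d\bz,\ e^{-2t}\sigma$. Hence $\tau$ has constant coefficients in this coframe.

As $\deg\tau\geq2$, we can write $\tau=\sum_{j\geq1}\tau_j$, where $\tau_j$ collects the monomials with the factor $e^{-jt}$. The Lie derivative along $\partial_t$ multiplies $\tau_j$ by $-j$ and commutes with $d$, so each $\tau_j$ is closed. By Cartan's formula, $\psi_c=-\sum_j j^{-1}\iota_{\partial_t}\tau_j$ is a primitive of $\tau$. It has constant coefficients in the same coframe.
\end{proof}

\begin{defin}\label{U}
Let $U_c$ be the space of $q$-forms on $Y$ which have constant coefficients in the real components of $d\bz$ and which, if $q=2$, are invariant under $\bz\mapsto\bz s$ for all unit quaternions $s$. Another choice of basis in \ref{coordinates} changes $\bz$ by a map $\bz\mapsto M\bz s+\zeta$, with $M$ unitary and $s\in\F^\times$. So $U_c$ depends only on $c$.
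\end{defin}

\begin{lem}\label{U harmonic}
The elements of $U_c$ are sections of $T$, and $U_c$ is stable under $C$. The restriction of an element of $U_c$ to $S_c(t)$ is harmonic.
\end{lem}

\begin{proof}
At the point spanned by $v=(\bw,\bz,1)$, the tangent space is $V_\R/v\F$. The complex or quaternionic structure is given by right multiplication, and the map $d\bz$ is $\F$-linear. This proves the first sentence.

Elements of $U_c$ are closed. Since $N_c$ is unimodular, an invariant form on $S_c(t)$ is coclosed as soon as it is orthogonal to the differentials of invariant forms. In degree one these differentials are zero. In degree two they are spanned by the three components of $d\sigma$. The unit quaternions act on that span by the adjoint representation, so it is orthogonal to $U_c$.
\end{proof}

\begin{defin}\label{negligible}
A closed arithmetic $q$-form $\alpha$ is \textit{negligible} if
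\[\int_{S_c(t)}\langle\alpha,u\rangle=0\qquad\text{for all cusps }c,\text{ all }u\in U_c\text{ and all }t.\]
This is a linear condition, independent of the level and stable under $G(\Q)$. The form $u$ has no component along $dt$, so by Lemma \ref{U harmonic} the integral depends on $\alpha$ only through $r_c(\alpha)$. In particular, $\alpha$ is negligible if all its boundary classes vanish. It is not negligible if some $r_c(\alpha)$ is the class of a non-zero element of $U_c$.
\end{defin}

\section{Theta forms}

The goal of this section is the proposition below. We embed $Y$ in a hermitian symmetric domain which carries a family of abelian varieties (\ref{domain}--\ref{theta}). We then compute a theta function on this family (\ref{formula}) and differentiate it (\ref{proof existence}).

\begin{prop}\label{existence}
There is a closed arithmetic $q$-form which is not negligible.
\end{prop}

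\begin{npar}{The domain}\label{domain}
Fix a cusp $c$ and coordinates as in \ref{coordinates}. Let $K=\Q(\sqrt{-d})\subset D$ be an imaginary quadratic field. We arrange that $K\subset\C$ and, if $q=2$, that $D=K\oplus j'K$ for a real multiple $j'$ of $j\in\HH=\C\oplus j\C$. Then $V$ is a $K$-vector space of dimension $g=q(n+1)$.

Let $h'$ be $\sqrt d$ times the component of $h$ in $\C$. It is a complex hermitian form of signature $(qn,q)$, and $\im h'$ is a rational symplectic form on $V$. Split each $\F$-coordinate into $q$ complex ones and multiply them all by $d^{1/4}$. With $r=q(n-1)$, a vector is now written $x=(x',x'',x''')\in\C^q\times\C^r\times\C^q$, and
\[h'(x,y)=x'\cdot\bar y'''+x''\cdot\bar y''+x'''\cdot\bar y'.\]
The subspaces
\[F=\{x'''=0,\ x''\in\R^r\},\qquad F'=\{x'=0,\ x''\in i\R^r\}\]
are complementary Lagrangians for $\im h'$. They are defined over $\Q$, because we only rescaled a $K$-basis by real numbers.

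Let $\cD$ be the domain of complex $q$-planes $L\subset V_\R$ which are negative for $h'$. Such a plane is a graph $\{(wv,zv,v):v\in\C^q\}$. We use the $qn\times q$ matrix $A=\binom wz$ as a holomorphic coordinate on $\cD$. Let $v_1,\dots,v_q$ be the basis of $L$ corresponding to the standard basis of $\C^q$, and put
\[\xi'(x)=x'-wx''',\qquad\xi''(x)=x''-zx''',\qquad\eta_k(x)=h'(v_k,x).\]
The components of $\xi=(\xi',\xi'')$ form a basis of $(V_\R/L)^*$. In the cotangent space $(V_\R/L)^*\otimes L$ of $\cD$ we have $\xi_j\otimes v_k=dA_{jk}$.

The group $G(\R)$ is contained in $\SU(V_\R,h')$, and $Y$ embeds equivariantly in $\cD$. On $Y$, the matrices $w$ and $z$ are those of left multiplication by $\bw$ and $\bz$ on $\F=\C^q$.
\end{npar}

\begin{npar}{The theta function}\label{theta}
For $L\in\cD$ write $x=x_++x_-$, with $x_+\in L^\perp$ and $x_-\in L$. Let $J_L$ be the complex structure equal to $i$ on $L^\perp$ and to $-i$ on $L$. The components of $\xi$ and $\eta$ form a basis of the $J_L$-linear forms on $V_\R$, and $L^\perp=\{\eta=0\}$. The form
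\[H(x,y)=h'(x_+,y_+)-h'(y_-,x_-)\]
is positive definite and hermitian for $J_L$, and $\im H=\im h'$.

Choose a lattice $\Lambda'\subset F'\cap V$ with basis $f'_1,\dots,f'_g$, and a vector $\lambda_0\in F'\cap V$. Let $f_1,\dots,f_g$ be the basis of $F\cap V$ with $\im h'(f'_i,f_j)=\delta_{ij}$. Let $u_1,\dots,u_g$ be the $J_L$-linear forms with $u_i(f_j)=\delta_{ij}$. By Riemann's relations, the matrix $Z=(u_i(f'_j))$ lies in the Siegel upper half-space, and $H$ has matrix $(\im Z)^{-1}$ in the coordinates $u$. Define
\[\theta(L,x)=\exp\Big(\frac\pi2\,u\cdot(\im Z)^{-1}u\Big)\sum_\nu\exp\big(\pi i\,\nu\cdot Z\nu+2\pi i\,\nu\cdot u\big),\]
where $u=u(x)$ and the sum is over the $\nu\in\Q^g$ with $\sum\nu_if'_i\in\lambda_0+\Lambda'$.

We use the classical transformation law for theta functions with rational characteristic \cite[Chapter V]{Igu}, in the following form: \textit{the expression $\theta^2\otimes u_1\wedge\dots\wedge u_g$ is invariant under the elements of $\SU(V_\R,h')$ which lie in a suitable congruence subgroup of $\Sp(V,\im h')$.} The first exponential in $\theta$ is the usual normalization, which absorbs the exponential factor of that law.

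Let $\vartheta(A,\xi)$ be the restriction of $\theta(L,\cdot)$ to $L^\perp\cong V_\R/L$, written in the coordinates $\xi$.
\end{npar}

\begin{lem}\label{formula}
One has
\[\vartheta(A,\xi)=\sum_{\lambda=(0,b,a)\in\lambda_0+\Lambda'}\Phi_\lambda(Aa-\xi),\]
where
\[\Phi_\lambda(y',y'')=\exp\pi\Big(\bar a\cdot y'+\tfrac12\,y''\cdot y''-2b\cdot y''+b\cdot b\Big).\]
In particular $\vartheta$ is holomorphic. Moreover $\vartheta\otimes v_1\wedge\dots\wedge v_q$ is invariant under some level.
\end{lem}

\begin{proof}
A $J_L$-linear or $J_L$-quadratic form is determined by its restriction to $F$. On $F$ we have
\begin{equation}\label{on F}
\xi'=x',\qquad\xi''=x'',\qquad\eta=\bar x'+{}^tz\,x''.
\end{equation}

For $x\in F$ the vector $u$ is real, so
\[u\cdot(\im Z)^{-1}u=H(x,x)=x''\cdot x''-2h'(x_-,x_-).\]
The last term is a linear combination of the products $\eta_k\bar\eta_l$, and on $F$ each $\bar\eta_l$ agrees with a $J_L$-linear form. It follows that $u\cdot(\im Z)^{-1}u=\xi''\cdot\xi''$ on $L^\perp=\{\eta=0\}$.

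Let $\lambda=\sum\nu_if'_i=(0,b,a)$, so that $\bar b=-b$. For $x\in F$ we have
\[2i\,\nu\cdot u(x)=2i\im h'(\lambda,x)=a\cdot\bar x'-\bar a\cdot x'+2b\cdot x''.\]
By \eqref{on F}, this gives on all of $V_\R$ the identity
\[2i\,\nu\cdot u=a\cdot\eta-\bar a\cdot\xi'+(2b-za)\cdot\xi''.\]
Evaluate it at $\lambda$, using $u(\lambda)=Z\nu$, $\xi'(\lambda)=-wa$, $\xi''(\lambda)=b-za$ and $a\cdot\eta(\lambda)=\bar a\cdot wa-b\cdot za$. We get
\[2i\,\nu\cdot Z\nu=2\,\bar a\cdot wa+za\cdot za-4\,b\cdot za+2\,b\cdot b.\]
Substituting these three expressions in the definition of $\theta$, with $\eta=0$, proves the formula. The series converges absolutely and locally uniformly, as a theta series.

The space of $J_L$-linear forms is $(V_\R/L)^*\oplus L$, where $v\in L$ stands for $h'(v,\cdot)$. Its determinant is therefore identified with $(\det L)^{\otimes2}$, equivariantly for $\SU(V_\R,h')$. The exterior product of all the components of $\xi$ and $\eta$ corresponds to $\pm(v_1\wedge\dots\wedge v_q)^{\otimes2}$. By \eqref{on F}, it is a constant multiple of $u_1\wedge\dots\wedge u_g$. Hence the square of $\vartheta\otimes v_1\wedge\dots\wedge v_q$ is invariant under a level. As $\vartheta$ is holomorphic on a connected manifold, $\vartheta\otimes v_1\wedge\dots\wedge v_q$ is itself invariant under a subgroup of index at most two.
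\end{proof}

\begin{npar}{Proof of Proposition \ref{existence}}\label{proof existence}
There is an equivariant linear map
\[\Sym^q(V_\R/L)^*\otimes\det L\longrightarrow\textstyle\bigwedge^q\big((V_\R/L)^*\otimes L\big)\]
which sends $\ell^q\otimes v_1\wedge\dots\wedge v_q$ to $(\ell\otimes v_1)\wedge\dots\wedge(\ell\otimes v_q)$. Apply it to the term of degree $q$ in the Taylor expansion of $\vartheta$ at $\xi=0$. By Lemma \ref{formula}, the holomorphic form
\[\alpha=\sum_{j_1,\dots,j_q}\frac{\partial^q\vartheta}{\partial\xi_{j_1}\cdots\partial\xi_{j_q}}(A,0)\;dA_{j_11}\wedge\dots\wedge dA_{j_qq}\]
on $\cD$ is invariant under a level. Let $\alpha_\lambda$ be the contribution of $\lambda=(0,b,a)$ to it.

Each $\alpha_\lambda$ is closed. If $a=0$, it has constant coefficients. If $a\neq0$ and $q=1$, it equals $-a^{-1}d(\Phi_\lambda(Aa))$. Suppose that $a\neq0$ and $q=2$. For $P$ symmetric, a change of basis of $\C^2$ multiplies the expression $\sum P_{jl}\,dA_{j1}\wedge dA_{l2}$ by its determinant. So we may assume that $Aa$ is the first column $A_1$ of $A$, and then
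\[\alpha_\lambda=\sum_l d\big((\partial_l\Phi_\lambda)(A_1)\big)\wedge dA_{l2}.\]
Thus $\alpha$ is closed.

The translation $w\mapsto w-s\cdot\mathrm{Id}$ multiplies $\alpha_\lambda$ by $e^{-\pi s|a|^2}$. As $s\to+\infty$, the translates of $\alpha$ therefore converge, locally uniformly, to the sum $\alpha_\infty$ of the terms with $a=0$. We have
\[\alpha_\infty=\sum P_{j_1\dots j_q}\,dz_{j_11}\wedge\dots\wedge dz_{j_qq},\]
where $P$ is the symmetric tensor of $q$-th derivatives at $\xi''=0$ of
\[\sum_{(0,b,0)\in\lambda_0+\Lambda'}\exp\pi\Big(\tfrac12\,\xi''\cdot\xi''+2b\cdot\xi''-|b|^2\Big).\]
Take $\lambda_0=(0,b_0,0)$, with $b_0\neq0$ if $q=1$ and $b_0=0$ if $q=2$. The contribution of $\lambda_0$ to $P$ is $2\pi e^{-\pi|b_0|^2}b_0$ in the first case and $\pi\cdot\mathrm{Id}$ in the second. If we replace $\Lambda'$ by $N\Lambda'$, the sum of the other contributions tends to zero as $N\to\infty$. So we can arrange that $P\neq0$.

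Now restrict to $Y$. We claim that $\alpha_\infty$ becomes a non-zero element of $U_c\otimes\C$. This is clear for $q=1$. For $q=2$, the map $\bz\mapsto\bz s$ multiplies $z$ on the right by a matrix of $\SU(2)$, and so preserves $\alpha_\infty$. The restriction is non-zero because the matrices of quaternions span $M_2(\C)$ over $\C$.

The pull-backs of $\alpha$ to $S_c(t)$ by the maps $\bw\mapsto\bw-s$ are all cohomologous, and they converge uniformly to $\alpha_\infty$. Hence $r_c(\alpha)=[\alpha_\infty]$. By \ref{negligible}, the real part or the imaginary part of $\alpha$ is not negligible. \qed
\end{npar}

\section{Harmonic forms and Hecke operators}

Here we define a space $E$ of harmonic $q$-forms whose products with $\tau$ are exact (\ref{harmonic}--\ref{E}). We then produce an element of $E\otimes E$ which has zero image at every cusp but a non-zero integral against $\tau$ (\ref{families}--\ref{tensor}). Both steps use Lemma \ref{weights}.

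\begin{npar}{Notation}\label{harmonic}
We normalize the $L^2$-product $(\cdot,\cdot)$ on $X_\Gamma$ by dividing by the volume, so that it does not depend on the level. Let $\cH(\Gamma)$ be the Hilbert space of square integrable harmonic sections of $T$ on $X_\Gamma$. Since $X_\Gamma$ is complete, square integrable harmonic forms are closed and coclosed \cite[Chapter V]{dR}.

Let $\cH^0(\Gamma)\subset\cH(\Gamma)$ be the subspace of negligible forms. It is closed, because $L^2$-convergence of harmonic forms implies locally uniform convergence. Let $E(\Gamma)$ be its orthogonal complement in $\cH(\Gamma)$. Let $E$ be the union of the $E(\Gamma)$, viewed as forms on $Y$.
\end{npar}

\begin{lem}\label{projection}
Let $\gamma$ be a smooth, closed, square integrable $q$-form on $X_\Gamma$, and let $\pi(\gamma)$ be its orthogonal projection on $\cH(\Gamma)$. Then $\gamma-\pi(\gamma)$ is negligible.
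\end{lem}

\begin{proof}
Let $\gamma_h$ be the projection of $\gamma$ on the space of all square integrable harmonic $q$-forms. By Kodaira's decomposition \cite[Chapter V]{dR}, $\gamma-\gamma_h$ is an $L^2$-limit of exact forms. It pairs to zero with closed forms of compact support, so it is exact, and hence negligible.

The projection on the parallel bundle $T$ commutes with the Laplacian \cite{Che}. Thus $\pi(\gamma)$ is the component of $\gamma_h$ in $T$. By Lemma \ref{U harmonic}, the difference $\gamma_h-\pi(\gamma)$ is pointwise orthogonal to every $U_c$.
\end{proof}

\begin{prop}\label{E}
The following statements hold.
\begin{enumerate}
\item If $\Gamma'\subset\Gamma$, then $E(\Gamma)\subset E(\Gamma')$. The set $E$ is a vector space, stable under $G(\Q)$ and under $C$.
\item The space $E$ is not zero.
\item For $\alpha\in E(\Gamma)$, the form $\tau\wedge\alpha$ is exact on $X_\Gamma$.
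\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\alpha\in E(\Gamma)$ and $\beta\in\cH^0(\Gamma')$. The average $\bar\beta$ of $\beta$ over $\Gamma/\Gamma'$ lies in $\cH^0(\Gamma)$, so $(\alpha,\beta)=(\alpha,\bar\beta)=0$. This gives the inclusion. Clearly $gE(\Gamma)=E(g\Gamma g^{-1})$ for $g\in G(\Q)$. The operator $C$ is parallel and preserves each $U_c$, and its adjoint is $\pm C$. So it preserves $\cH(\Gamma)$, $\cH^0(\Gamma)$ and $E(\Gamma)$.

(2) Let $\gamma$ be the form of Proposition \ref{existence}, defined on $X_\Gamma$. After adding an exact form, we may assume that far enough in each end it is the pull-back of an invariant form on a horosphere. We choose that form with weights at most $k_0$. The norm of $\gamma$ is then $O(e^{k_0t})$. As $2k_0<\rho$, the form $\gamma$ is square integrable. By Lemma \ref{projection}, $\pi(\gamma)$ is not negligible, so $\cH^0(\Gamma)\neq\cH(\Gamma)$.

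(3) Let $\gamma$ be a closed $q$-form with compact support on $X_\Gamma$. It is negligible, so $\pi(\gamma)\in\cH^0(\Gamma)$ by Lemma \ref{projection}. Since $C\alpha\in E(\Gamma)$, Lemma \ref{star} gives
\[\frac1{\vol X_\Gamma}\int_{X_\Gamma}\gamma\wedge\tau\wedge\alpha=(\gamma,C\alpha)=(\pi(\gamma),C\alpha)=0.\]
We conclude by Poincar\'e duality.
\end{proof}

\begin{defin}\label{families}
Let $\cF$ be the space of families $f=(f_c)$, indexed by all the cusps and with $f_c\in H_c\otimes H_c$, which are fixed by some level. For each level $\Gamma$ the space $\cF^\Gamma$ has finite dimension. Define linear maps $R:E\otimes E\to\cF$ and $Q:E\otimes E\to\R$ by
\[R(\alpha\otimes\beta)=\big(r_c(\alpha)\otimes r_c(\beta)\big)_c,\qquad Q(\alpha\otimes\beta)=\frac1{\vol X_\Gamma}\int_{X_\Gamma}\tau\wedge\alpha\wedge\beta,\]
where $\Gamma$ is any level fixing $\alpha$ and $\beta$. For the diagonal action of $G(\Q)$, the map $R$ is equivariant and $Q$ is invariant.
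\end{defin}

\begin{npar}{The Hecke operator}\label{hecke}
Fix a level $\Gamma$. For $a\in G(\Q)$, consider in the group algebra of $G(\Q)$ the average of the elements $\gamma a$, where $\gamma$ runs through representatives of $\Gamma/(\Gamma\cap a\Gamma a^{-1})$. We include $\gamma=1$ among the representatives. This average preserves the $\Gamma$-invariants of any representation of $G(\Q)$.

Choose representatives $c$ for the $\Gamma$-orbits of cusps. Let $\cT$ be the mean of the averages attached to the elements $a_c(2)$ of \ref{coordinates}. Thus
\[\cT=\sum_i\mu_ig_i,\qquad\mu_i>0,\qquad\sum_i\mu_i=1,\]
and each of the chosen $a_c(2)$ occurs among the $g_i$.
\end{npar}

\begin{lem}\label{no fixed}
The operator $\cT$ has no non-zero fixed vector in $\cF^\Gamma$.
\end{lem}

\begin{proof}
For $f\in\cF$ define a lower semicontinuous function on $Y$ by
\[\Psi_f(y)=\sup_c|f_c|_y.\]
We have $\Psi_{gf}=\Psi_f\circ g^{-1}$ for $g\in G(\Q)$. By Lemma \ref{weights}, if $f_c\neq0$ then $|f_c|_y$ is an increasing function of the height $t$ at $c$. It tends to infinity with $t$, and it is $O(e^{2k_0t})$.

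Let $f\in\cF^\Gamma$. The value of $|f_c|_y$ on the boundary of $B_c$ depends only on the $\Gamma$-orbit of $c$. So $|f_c|_y$ is bounded for $y\notin B_c$, uniformly in $c$. Therefore $\Psi_f$ is bounded outside the ends of $X_\Gamma$, and is $O(e^{2k_0t})$ on each end. Choose $p$ with $1<p<\rho/(2k_0)$. Then $\Psi_f\in L^p(X_\Gamma)$.

Suppose that $\cT f=f$. Then
\[\Psi_f\leq\sum_i\mu_i\Psi_{g_if}.\]
View these functions on $X_{\Gamma'}$, with its probability measure, for a level $\Gamma'$ which fixes $f$ and all the $g_if$. The functions $\Psi_f$ and $\Psi_{g_if}$ all have the same $L^p$-norm. Hence Minkowski's inequality for the right hand side is an equality. Since $L^p$ is strictly convex, the $\Psi_{g_if}$ coincide almost everywhere. They dominate $\Psi_f$ and have the same norm, so they are equal to $\Psi_f$ almost everywhere.

Let $c$ be one of the chosen cusps, let $a=a_c(2)$, and let $B\subset Y$ be a compact ball. We have just shown that the finite integral $\int_{a^lB}\Psi_f$ does not depend on $l\geq0$. If $f_c$ were not zero, then $|f_c|_y$, and with it $\Psi_f$, would tend to infinity uniformly on $a^lB$. So $f_c=0$ for all the chosen cusps, and $f=0$.
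\end{proof}

\begin{prop}\label{tensor}
There is an element $e\in E\otimes E$ with $R(e)=0$ and $Q(e)\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{E}, there are a level $\Gamma$ and a non-zero $\alpha\in E(\Gamma)$. Put $e_0=C\alpha\otimes\alpha$. By Lemma \ref{star}, $Q(e_0)=(C\alpha,C\alpha)\neq0$.

Let $\chi$ be the characteristic polynomial of $\cT$ on $\cF^\Gamma$, and put $e=\chi(\cT)e_0$. As $R(e_0)\in\cF^\Gamma$, we have $R(e)=\chi(\cT)R(e_0)=0$. As $Q$ is invariant, $Q(e)=\chi(1)Q(e_0)$. This is not zero, by Lemma \ref{no fixed}.
\end{proof}

\section{Massey products}

We can now prove the main result, Theorem \ref{thm final}. Lemma \ref{uniform} is the uniform vanishing of Massey products on a formal manifold \cite{DGMS}, in the form we need. The statements of the introduction are deduced in \ref{end}.

\begin{npar}{Notation}\label{alpha}
Write the element of Proposition \ref{tensor} as $e=\sum e_{ij}\,\alpha_i\otimes\alpha_j$, with $\alpha_1,\dots,\alpha_k\in E$ linearly independent. Choose a level $\Gamma_0$ such that all the $\alpha_i$ lie in $E(\Gamma_0)$.
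\end{npar}

\begin{thm}\label{thm final}
Let $\Gamma\subset\Gamma_0$ be a level. The forms $\tau\wedge\alpha_i$ are exact on $X_\Gamma$. If $s_1,\dots,s_k$ are any forms on $X_\Gamma$ with $ds_i=\tau\wedge\alpha_i$, then at least one of the closed forms
\[s_i\wedge\alpha_j-(-1)^qs_j\wedge\alpha_i\]
is not exact.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{E}(3). Suppose that the second one fails. Let $E'$ be the span of the $\alpha_i$, and extend $\alpha_i\mapsto s_i$ to a linear map $s$ on $E'$. Then $s(\alpha)\wedge\beta-(-1)^qs(\beta)\wedge\alpha$ is exact for all $\alpha,\beta\in E'$.

Let $c$ be a cusp and let $\psi_c$ be the form of Lemma \ref{primitive}. The form $s(\alpha)-\psi_c\wedge\alpha$ is closed on $\Gamma_c\backslash Y$. Orient $S_c(t)$ as the boundary of the region of smaller height, and put
\[\ell_c(\alpha\otimes\beta)=\int_{S_c(t)}\big(s(\alpha)-\psi_c\wedge\alpha\big)\wedge\beta.\]
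This number does not depend on $t$, and it vanishes if $r_c(\beta)=0$. Our assumption, together with $\alpha\wedge\beta=(-1)^q\beta\wedge\alpha$, gives
\[\ell_c(\alpha\otimes\beta)=(-1)^q\ell_c(\beta\otimes\alpha).\]
So $\ell_c(\alpha\otimes\beta)$ also vanishes if $r_c(\alpha)=0$. Hence $\ell_c$ factors through the subspace $r_c(E')\otimes r_c(E')$ of $H_c\otimes H_c$. Since $R(e)=0$, we obtain
\begin{equation}\label{local zero}
\ell_c(e)=0\qquad\text{for every cusp }c.
\end{equation}

Now let $c$ run through representatives of the $\Gamma$-orbits of cusps. For $t$ large, let $X(t)$ be the compact manifold obtained by cutting off each end of $X_\Gamma$ at height $t$. By Stokes' theorem,
\[\int_{X(t)}\tau\wedge\alpha\wedge\beta=\sum_c\ell_c(\alpha\otimes\beta)+\sum_c\int_{S_c(t)}\psi_c\wedge\alpha\wedge\beta.\]
The forms $\psi_c$ are bounded, and $\alpha,\beta$ are square integrable. So the last sum is an integrable function of $t$, and it tends to zero along some sequence $t\to\infty$. Therefore
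\[\vol(X_\Gamma)\,Q=\sum_c\ell_c\qquad\text{on }E'\otimes E'.\]
By \eqref{local zero} this gives $Q(e)=0$, contrary to the choice of $e$.
\end{proof}

\begin{lem}\label{uniform}
Let $X$ be a connected formal manifold. Let $\tau$ be a closed form of even degree on $X$, and let $\alpha_1,\dots,\alpha_k$ be closed $q$-forms such that each $\tau\wedge\alpha_i$ is exact. Then there are forms $s_i$ with $ds_i=\tau\wedge\alpha_i$ such that all the forms $s_i\wedge\alpha_j-(-1)^qs_j\wedge\alpha_i$ are exact.
\end{lem}

\begin{proof}
Let $\Omega$ be the de Rham algebra of $X$. A Sullivan model $M$ of $\Omega$ comes with quasi-isomorphisms $\kappa:M\to\Omega$ and $\varphi:M\to H^*(X)$, see \cite[Section 12]{FHT}. Tensor $M$ with the free graded commutative algebra on an acyclic complex that maps onto $\Omega$, and extend $\varphi$ by zero on the new generators. In this way we may assume that $\kappa$ is surjective.

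A surjective quasi-isomorphism is surjective on cocycles. So we can lift $\tau$ and the $\alpha_i$ to cocycles $\tilde\tau$ and $\tilde\alpha_i$ of $M$. There are elements $x_i\in M$ with $dx_i=\tilde\tau\tilde\alpha_i$. After adding a cocycle to $x_i$, we may assume that $\varphi(x_i)=0$. The cocycles $x_i\tilde\alpha_j-(-1)^qx_j\tilde\alpha_i$ are then killed by $\varphi$, so they are exact. Take $s_i=\kappa(x_i)$.
\end{proof}

\begin{npar}{Proof of Theorems \ref{thm intro} and \ref{thm massey} and of Corollary \ref{cor intro}}\label{end}
Given $\Lambda$, choose $(D,V,h)$ as in Remark \ref{classification}. Let $\Lambda_0$ be the intersection of $\Lambda$ with the image of the level $\Gamma_0$ of \ref{alpha}. The connected finite covers of $\Lambda_0\backslash Y$ are of the form $X_\Gamma$ with $\Gamma\subset\Gamma_0$. So Theorem \ref{thm massey} follows from Theorem \ref{thm final}. By Lemma \ref{uniform}, none of these covers is formal, which is Theorem \ref{thm intro}.

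For the corollary, take $q=2$ and any $(D,V,h)$ as in \ref{datum}. The manifolds $X_\Gamma$, for $\Gamma\subset\Gamma_0$, are complete and of finite volume. They have the holonomy group $\Sp(n)\cdot\Sp(1)$ of $Y$, and they are not formal. \qed
\end{npar}

\end{document}
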